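\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\TT{\mathbb T}
\newcommand\HH{\mathbb H_2}
\newcommand\cP{\mathcal P}
\newcommand\K{\mathcal K}
\newcommand\co{\operatorname{Coinv}}
\newcommand\inv{\operatorname{Inv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Penrose hyperbolic tilings and $2$-adic numbers]{$K$-theory of Penrose hyperbolic tilings through the $2$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $K$-theory of the $C^*$-algebra of a coloured Penrose hyperbolic tiling was computed, with explicit generators, by Oyono-Oyono and Petite. We give a short proof of their theorem. Up to Morita equivalence, the action of the affine group on the hull can be replaced by an action of the Baumslag--Solitar group on the product of a subshift with the $2$-adic numbers. There the dilation maps each generator to another one, and the computation reduces to one identity between $2\times2$ matrices and one Pimsner--Voiculescu sequence.
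\end{abstract}

\maketitle

\begin{flushleft}
{\it {\bf Keywords:} Hyperbolic tilings, crossed products, $K$-theory, Baumslag--Solitar group}

{\it {\bf Subject Classification:} 46L80, 46L55, 37B52}
\end{flushleft}

\section{Introduction}

A tiling gives rise to a compact space, its hull, on which a Lie group acts, and the $K$-theory of the crossed product is one of its basic invariants \cite{KP}. For Euclidean tilings of finite type under translations, the Lie group can be traded for a discrete one, since the hull is homeomorphic to the suspension of an action of $\Z^d$ \cite{SW}.

For the tiling of the hyperbolic plane found by Penrose \cite{Pen}, the group that acts is the affine group $G$, which has no lattice. Oyono-Oyono and Petite \cite{OP} colour the rows of this tiling by a sequence $w$. They express the $K$-theory attached to the resulting hull $X$ in terms of the subshift $Z_w$ generated by $w$:
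\begin{align*}
K_0(C(X)\rtimes G)&\cong \co C(Z_w,\Z[1/2])\oplus\inv C(Z_w,\Z),\\
K_1(C(X)\rtimes G)&\cong \co C(Z_w,\Z),
\end{align*}
with explicit generators for each summand \cite[Theorems 8.5 and 8.6, and the discussion after them]{OP}. Their proof views $X$ as a double suspension. It constructs Haar systems on suspensions of groupoids, identifies the corresponding $C^*$-algebras with mapping tori, and carries the dilation through an imprimitivity bimodule by explicit computation. The K\"unneth formula and two Pimsner--Voiculescu sequences then give the result. The Thom--Connes isomorphism offers a quicker way to the abstract groups, but in \cite[Section 9]{OP} the generators obtained in that way are located in the algebra by a further argument in $KK$-theory. Groupoids and suspensions are also the tools of Collin \cite{Col}, who treats hyperbolic tilings built from substitutions.

The purpose of this paper is to prove the theorem, for every $w$ and with its generators and its splitting, by passing to a discrete group after all. The group $\Gamma$ generated by $\zeta\mapsto2\zeta$ and $\zeta\mapsto\zeta+1$ is not discrete in $G$, but it acts properly on $G\times Z_w\times\Q_2$, and the quotient is $X$. Hence $C(X)\rtimes G$ is Morita equivalent to $C_0(Z_w\times\Q_2)\rtimes\Gamma$. The gain comes from using the field $\Q_2$ in place of the odometer $\Z_2$. The dilation is a bijection of $\Q_2$, so that its action on $K$-theory can be read off from its definition. No groupoid and no K\"unneth formula is needed, and the Thom--Connes isomorphism serves only to recognize one particular splitting.

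The ingredients are known in other contexts. The simultaneous action of the Baumslag--Solitar group $\Gamma$ on $\R$ and on $\Q_2$ is classical, see \cite{FM}. Without colours, $X$ is the familiar suspension of the doubling map of the dyadic solenoid \cite{Gh,MMV}, and $C_0(\Q_2)\rtimes\Gamma$ is Morita equivalent to the $2$-adic ring $C^*$-algebra studied by Larsen and Li \cite{LL}. Our computation is a version with coefficients in $C(Z_w)$ of the one made for that algebra by Cuntz \cite[Section 5]{Cu}, which rests on the inductive limit structure of the Bunce--Deddens algebras \cite{BD}. What we add is the reduction of the coloured tilings to this setting, and a divisibility argument for the splitting.

Section \ref{sec-background} contains the definitions and the three general theorems on crossed products that we quote. The hull is described in section \ref{sec-hull}, its $C^*$-algebra in section \ref{sec-algebra} and the $K$-theory in section \ref{sec-k}. No result of \cite{OP} is used. In the last section we translate the theorem into the notation of \cite{OP}, and we correct the direction of the shift in one formula printed there.

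\section{Background on tilings and crossed products}\label{sec-background}

\subsection{The coloured tilings}
Let $\HH$ be the upper half plane, and let $G$ be the group of its isometries $\zeta\mapsto a\zeta+b$, with $a>0$ and $b\in\R$. We identify $\R$ with the subgroup of translations, and we denote by $R$ the dilation $\zeta\mapsto2\zeta$. Let $P$ be the geodesic pentagon with vertices $i$, $\frac12+i$, $1+i$, $1+2i$ and $2i$. Since the real parts of its points fill $[0,1]$, an element $g$ of $G$ is determined by the polygon $gP$.

The polygons $2^q(P+n)$, for $q,n\in\Z$, form Penrose's tiling. Write $P_k$ for $P$ endowed with the colour $k\in\{1,\dots,r\}$. Fix an arbitrary sequence $w\in\{1,\dots,r\}^\Z$ and set, as in \cite{OP},
$$\cP(w)=\{2^q(P_{w_{-q}}+n)\ :\ q,n\in\Z\}.$$
Coloured tilings carry a metrizable topology, for which two tilings are close when a small element of $G$ makes them coincide on a large ball around $i$. The action of $G$ is continuous. The \emph{hull} $X$ is the closure of the orbit $G\cdot\cP(w)$, and the \emph{$C^*$-algebra of the tiling} is $C(X)\rtimes G$.

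Let $\sigma$ be the shift, $\sigma(z)_n=z_{n+1}$, and let $Z_w$ be the closure of $\{\sigma^n(w):n\in\Z\}$. We consider two groups of locally constant functions, each with an automorphism:
\begin{equation}\label{eq-actions}
C(Z_w,\Z[1/2])\ \text{ with }\ f\mapsto 2f\circ\sigma,
\qquad
C(Z_w,\Z)\ \text{ with }\ f\mapsto f\circ\sigma .
\end{equation}
For an abelian group $M$ with an automorphism $\psi$, we write $\inv M$ and $\co M$ for the kernel and the cokernel of $\psi-\mathrm{Id}$. They do not change when $\psi$ is replaced by $\psi^{-1}$. Throughout, $E$ stands for a compact-open subset of $Z_w$ and $\chi_E$ for its characteristic function.

\subsection{Review on crossed products}
All our groups are amenable, so full and reduced crossed products agree. Besides the elementary properties of $K$-theory, we use the following results.

\begin{itemize}
\item \emph{Green's imprimitivity theorem} (\cite{Ri}, \cite[Corollary 4.11]{Wi}). If locally compact groups $H_1$ and $H_2$ have commuting, free and proper actions on a locally compact Hausdorff space $W$, then a completion of $C_c(W)$ is a Morita equivalence between $C_0(W/H_2)\rtimes H_1$ and $C_0(W/H_1)\rtimes H_2$.

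\item \emph{The Pimsner--Voiculescu sequence} \cite{PV}. For an automorphism $\theta$ of a $C^*$-algebra $D$ and for $j=0,1$, there is an exact sequence
\begin{equation}\label{eq-pv}
0\to\co K_j(D)\to K_j(D\rtimes_\theta\Z)\to\inv K_{1-j}(D)\to0,
\end{equation}
in which the injection is induced by the inclusion $D\subset D\rtimes_\theta\Z$.

\item \emph{The Thom--Connes isomorphism} \cite{Co}, used only in proposition \ref{prop-split}. For an action of $\R$ on a $C^*$-algebra $B$, there are isomorphisms $K_j(B)\cong K_{1-j}(B\rtimes\R)$, natural with respect to equivariant homomorphisms.
\end{itemize}

If $v$ is a partial isometry with $v^*v=vv^*=p$, we write $[v]$ for the class in $K_1$ of the unitary $v+1-p$.

\section{The $2$-adic structure of the hull}\label{sec-hull}

Let $\Q_2$ be the field of $2$-adic numbers and $\Z_2$ its ring of integers. Recall that $\Z[1/2]$ is dense in $\Q_2$ and that $\Z[1/2]\cap2^q\Z_2=2^q\Z$. Consider the subgroup
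$$\Gamma=\{\zeta\mapsto2^q\zeta+b\ :\ q\in\Z,\ b\in\Z[1/2]\}=\Z[1/2]\rtimes\langle R\rangle$$
of $G$, with the discrete topology. It acts on $Y=Z_w\times\Q_2$, the element $\zeta\mapsto 2^q\zeta+b$ acting by
$$(z,\xi)\mapsto(\sigma^q(z),\,2^q\xi+b).$$
Set $T=Z_w\times\Z_2$ and $c(z,\xi)=z_0$. To each $y$ in $Y$ we attach the family of coloured polygons
$$\cP(y)=\{\gamma P_{c(\gamma^{-1}y)}\ :\ \gamma\in\Gamma,\ \gamma^{-1}y\in T\}.$$

\begin{lemma}\label{lem-tilings}
The map $y\mapsto\cP(y)$ is a continuous $\Gamma$-equivariant injection of $Y$ into $X$, and $\cP(w,0)=\cP(w)$.
\end{lemma}

\begin{proof}
The relation $\cP(\gamma y)=\gamma\cP(y)$ is built into the definition. The $q$-th row of $\cP(z,\xi)$ consists of the polygons $2^qP+b$ with $b\in\Z[1/2]\cap(\xi+2^q\Z_2)$, all of colour $z_{-q}$. In particular $\cP(w,0)=\cP(w)$. This row determines $z_{-q}$ and the coset $\xi+2^q\Z_2$, so the map is injective.

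Each row of $\cP(y)$ is a locally constant function of $y$, and a given ball of $\HH$ can meet the $q$-th row only for $q$ in a finite set independent of $y$. So the restriction of $\cP(y)$ to this ball is locally constant in $y$. As the orbit $\Gamma\cdot(w,0)=\{\sigma^q(w):q\in\Z\}\times\Z[1/2]$ is dense in $Y$, the family $\cP(y)$ coincides on each ball with some $\gamma\cP(w)$. Thus $\cP(y)$ is a tiling, belongs to $X$ and depends continuously on $y$.
\end{proof}

Let $G$ act on $G\times Y$ by left multiplication on the first factor, and let $\Gamma$ act by $\gamma\cdot(g,y)=(g\gamma^{-1},\gamma y)$. These two actions are free and commute, and the first one is proper.

\begin{proposition}\label{prop-hull}
The action of $\Gamma$ on $G\times Y$ is proper, and $(g,y)\mapsto g\cP(y)$ induces a $G$-equivariant homeomorphism $(G\times Y)/\Gamma\to X$.
\end{proposition}

\begin{proof}
Let $K\subset G$ and $L\subset\Q_2$ be compact, and suppose that $\gamma:\zeta\mapsto2^q\zeta+b$ sends some point of $K\times Z_w\times L$ into this same set. Then $\gamma\in K^{-1}K$, which bounds $q$ and the real number $b$. Moreover $b\in L-2^qL$, which bounds the denominator of $b$. There are finitely many such $\gamma$, so the action is proper.

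The quotient is compact. Indeed, given $(g,y)$, the point $g^{-1}(i)$ lies in a tile $\gamma P$ of $\cP(y)$, and then $(g\gamma,\gamma^{-1}y)$ lies in the compact set $\{h\in G:h^{-1}(i)\in P\}\times T$.

By lemma \ref{lem-tilings}, the map $(G\times Y)/\Gamma\to X$ is well defined, continuous and $G$-equivariant. Its image is compact and contains $G\cdot\cP(w)$, so it is onto. Suppose that $g\cP(y)=g'\cP(y')$. A common tile can be written $g\gamma_1P=g'\gamma_2P$ with $\gamma_1,\gamma_2\in\Gamma$, so $\gamma=g'^{-1}g=\gamma_2\gamma_1^{-1}$ belongs to $\Gamma$. Then $\cP(y')=\cP(\gamma y)$, whence $(g',y')=\gamma\cdot(g,y)$. The map is therefore a continuous bijection from a compact space to a Hausdorff space.
\end{proof}

\section{The $C^*$-algebra of the tiling}\label{sec-algebra}

Set $D=C_0(Y)\rtimes\Z[1/2]$, and let $u_b$ be the unitary multiplier of $D$ which implements the translation by $b\in\Z[1/2]$. The dilation induces the automorphism $\theta$ of $D$ given by $\theta(fu_b)=(f\circ R^{-1})u_{2b}$ for $f\in C_0(Y)$.

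\begin{proposition}\label{prop-morita}
The algebra $C(X)\rtimes G$ is Morita equivalent to $C_0(Y)\rtimes\Gamma=D\rtimes_\theta\Z$.
\end{proposition}

\begin{proof}
Apply Green's theorem to $W=G\times Y$. We have $W/G=Y$, and $W/\Gamma=X$ by proposition \ref{prop-hull}.
\end{proof}

The elements of $C(Z_w)$ are central multipliers of $D$. For $n\geq0$, define in $D$
$$p_n=\chi_{Z_w\times2^n\Z_2},\qquad v_n=u_{2^n}p_n=p_nu_{2^n}.$$
Then $v_n^*v_n=v_nv_n^*=p_n$, and the definition of $\theta$ gives
\begin{equation}\label{eq-theta}
\theta(\chi_Ep_n)=\chi_{\sigma(E)}p_{n+1},\qquad
\theta(\chi_Ev_n)=\chi_{\sigma(E)}v_{n+1}.
\end{equation}
The functions on $Y$ which are invariant under translation by $2^n\Z_2$ give a subalgebra
$$D_n=C_0\bigl(Z_w\times(\Q_2/2^n\Z_2)\bigr)\rtimes\Z[1/2]$$
of $D$. These subalgebras increase with $n$, and their union is dense.

\begin{lemma}\label{lem-blocks}
We have $D_n\cong p_nD_np_n\otimes\K$, where $\K$ is the algebra of compact operators. Moreover $p_nD_np_n\cong C(Z_w\times\TT)$, with $v_n$ corresponding to the coordinate of the circle $\TT$.
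\end{lemma}

\begin{proof}
The cosets $a+2^n\Z_2$, for $a$ in $I=\Z[1/2]\cap[0,2^n)$, form a partition of $\Q_2$. Hence the elements $u_ap_nu_b^*$, for $a,b\in I$, are matrix units whose finite diagonal sums form an approximate unit of $D_n$. This gives the first assertion. Since $p_nu_bp_n=0$ unless $b\in2^n\Z$, the corner $p_nD_np_n$ is the crossed product of $C(Z_w)p_n$ by the group $2^n\Z$, which acts trivially. This gives the second one.
\end{proof}

\section{The $K$-theory and its generators}\label{sec-k}

\begin{lemma}\label{lem-k}
There are isomorphisms
\begin{align*}
C(Z_w,\Z[1/2])&\to K_0(D), & 2^{-n}\chi_E&\mapsto[\chi_Ep_n],\\
C(Z_w,\Z)&\to K_1(D), & \chi_E&\mapsto[\chi_Ev_n],
\end{align*}
both formulas being valid for every $n\geq0$. They carry the automorphisms \eqref{eq-actions} to $\theta_*^{-1}$.
\end{lemma}

\begin{proof}
The finite partitions of $Z_w$ into compact-open sets exhibit $C(Z_w\times\TT)$ as an inductive limit of finite sums of copies of $C(\TT)$. So, by lemma \ref{lem-blocks}, the maps $\chi_E\mapsto[\chi_Ep_n]$ and $\chi_E\mapsto[\chi_Ev_n]$ identify $C(Z_w,\Z)$ with $K_0(D_n)$ and with $K_1(D_n)$.

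Put $t=u_{2^n}$. Splitting $2^n\Z_2$ into two cosets of $2^{n+1}\Z_2$, we get
$$p_n=p_{n+1}+tp_{n+1}t^*,\qquad v_n=tp_n=tp_{n+1}+v_{n+1}t^*.$$
With respect to the matrix units $t^kp_{n+1}t^{-l}$, for $k,l\in\{0,1\}$, the second equality reads
$$v_n=\begin{pmatrix}0&v_{n+1}\\1&0\end{pmatrix}
=\begin{pmatrix}v_{n+1}&0\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The last factor is a self-adjoint unitary, hence is homotopic to the identity. Multiplying by the central projection $\chi_E$, we obtain in $K_*(D_{n+1})$
$$[\chi_Ep_n]=2[\chi_Ep_{n+1}],\qquad[\chi_Ev_n]=[\chi_Ev_{n+1}].$$
Thus the inclusion $D_n\subset D_{n+1}$ induces multiplication by $2$ on $K_0$ and the identity on $K_1$. Passing to the limit gives the two isomorphisms. By \eqref{eq-theta}, the map $\theta_*$ is $f\mapsto\frac12f\circ\sigma^{-1}$ on $K_0(D)$ and $f\mapsto f\circ\sigma^{-1}$ on $K_1(D)$.
\end{proof}

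A bounded function such that $f=2f\circ\sigma$ vanishes, so $\inv K_0(D)=0$. Let us identify $K_*(C(X)\rtimes G)$ with $K_*(D\rtimes_\theta\Z)$ by proposition \ref{prop-morita}. Inserting lemma \ref{lem-k} into \eqref{eq-pv}, for $j=0$ and for $j=1$, we obtain the theorem.

\begin{theorem}[Oyono-Oyono and Petite]\label{thm-main}
Let $w$ be any sequence in $\{1,\dots,r\}^\Z$.
\begin{enumerate}
\item There is a short exact sequence
$$0\to\co C(Z_w,\Z[1/2])\stackrel{\iota_0}{\longrightarrow}K_0(C(X)\rtimes G)\stackrel{\partial}{\longrightarrow}\inv C(Z_w,\Z)\to0,$$
where $\iota_0$ sends the class of $2^{-n}\chi_E$ to $[\chi_Ep_n]$.
\item There is an isomorphism
$$\co C(Z_w,\Z)\stackrel{\cong}{\longrightarrow}K_1(C(X)\rtimes G)$$
which sends the class of $\chi_E$ to $[\chi_Ev_0]$.
\end{enumerate}
\end{theorem}

The orbit of $w$ is dense in $Z_w$, so $\inv C(Z_w,\Z)$ is the group $\Z$ of constant functions, whether or not the subshift is minimal. In particular the sequence splits.

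An explicit section is obtained as follows. The Fourier transform identifies $C^*(G)$ with $C_0(\R)\rtimes\R_+^*$, which contains the ideal $C_0(\R_+^*)\rtimes\R_+^*\cong\K$. Let $e$ be a rank one projection in this ideal. We view it in $C(X)\rtimes G$ through the inclusion $\C\subset C(X)$.

\begin{proposition}\label{prop-split}
The element $\partial[e]$ generates $\inv C(Z_w,\Z)$. Hence
$$K_0(C(X)\rtimes G)=\iota_0\bigl(\co C(Z_w,\Z[1/2])\bigr)\oplus\Z[e].$$
\end{proposition}

\begin{proof}
The inclusion $C_0(\R_+^*)\subset C_0(\R)$ is an isomorphism in $K$-theory. By naturality of the Thom--Connes isomorphism, so is $\K\subset C^*(G)$, and thus $[e]$ generates $K_0(C^*(G))$.

Since $G\cong\R\rtimes\R$, two Thom--Connes isomorphisms identify the map $K_0(C^*(G))\to K_0(C(X)\rtimes G)$ with $K_0(\C)\to K_0(C(X))$. Evaluation at a point of $X$ therefore gives a homomorphism $\rho:K_0(C(X)\rtimes G)\to\Z$ such that $\rho[e]=\pm1$. The elements of the image of $\iota_0$ are divisible by every power of $2$, so $\rho$ vanishes on them. Hence $\rho=k\partial$ for some integer $k$, and $\partial[e]=\pm1$.
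\end{proof}

The sign depends only on the orientation chosen for the boundary map in \eqref{eq-pv}, which we may fix so that $\partial[e]=1$.

\section{Comparison with the double suspension}\label{sec-comparison}

In \cite{OP} the generators are written in another algebra of the same Morita class. We check here that theorem \ref{thm-main} gives them in that form too.

Let $H=\R\rtimes\langle R\rangle$, a closed subgroup of $G$ which contains $\Gamma$. Since $H=\R\,\Gamma$ and $\Q_2=\Z[1/2]+\Z_2$, the image of $H\times Y$ in the hull is
$$X_0=(H\times Y)/\Gamma=(\R\times Y)/\Z[1/2]=(\R\times T)/\Z .$$
This is the product of $Z_w$ with the suspension of the odometer. So $B=C(X_0)\rtimes\R$ is the algebra called $C_r^*(\mathcal G,\lambda)$ in \cite{OP}, and $C(X_0)\rtimes H=B\rtimes\Z$ is its crossed product by the dilation.

Green's theorem, applied to the actions of $H$ and $\Gamma$ on $H\times Y$, shows that $B\rtimes\Z$ is Morita equivalent to $D\rtimes_\theta\Z$, and hence to $C(X)\rtimes G$. This recovers \cite[Proposition 7.3]{OP}. Applied to the actions of $\R$ and $\Z[1/2]$ on $\R\times Y$, it shows that $B$ is Morita equivalent to $D$. As $\R$ is open in $H$, the bimodule $C_c(\R\times Y)$ sits in $C_c(H\times Y)$ with the same actions and inner products. Therefore the diagram
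$$\begin{CD}
K_*(D)@>>>K_*(D\rtimes_\theta\Z)\\
@V\cong VV @VV\cong V\\
K_*(B)@>>>K_*(B\rtimes\Z)
\end{CD}$$
commutes. Our generators lie in the full corner $p_0Dp_0=C(Z_w)\otimes(C(\Z_2)\rtimes\Z)$ of $D$, where
$$\chi_Ep_n=\chi_E\otimes\chi_{2^n\Z_2},\qquad\chi_Ev_0=\chi_E\otimes u,$$
and $u$ is the unitary implementing $\xi\mapsto\xi+1$. Cutting $C_c(\R\times Y)$ down by $p_0$ gives $C_c(\R\times T)$, and this is the bimodule which defines the identification $B\cong C(Z_w)\otimes\K\otimes(C(\Z_2)\rtimes\Z)$ in \cite[Section 6]{OP}. So the left vertical arrow sends $[\chi_Ep_n]$ and $[\chi_Ev_0]$ to
$$[\chi_E\otimes\Theta\otimes\chi_{2^n\Z_2}]\quad\text{and}\quad[\chi_E\otimes\Theta\otimes u],$$
with $\Theta$ a rank one projection. These are the generators of \cite[Theorems 8.5 and 8.6]{OP}. Finally, $e$ is the projection used there to split the sequence, and the proof of proposition \ref{prop-split} does not depend on the choice of a Morita equivalence.

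\begin{remark}
The coinvariants in \cite{OP} are, like ours, those of the action of the dilation. However, \cite[Lemma 8.4]{OP} gives this action on $K_0$ as $f\mapsto2f\circ\sigma^{-1}$, where \eqref{eq-actions} has $f\mapsto2f\circ\sigma$. In the former expression the factor $2$ comes from $R^{-1}$, whereas $f\mapsto f\circ\sigma^{-1}$ comes from $R$. It is the correct formula if the $q$-th row is coloured by $w_q$ instead of $w_{-q}$.

The distinction matters. By \eqref{eq-theta} we have $[\chi_{\sigma(E)}p_0]=2[\chi_Ep_0]$ in $K_0(D\rtimes_\theta\Z)$. The other formula would also impose $[\chi_Ep_0]=2[\chi_{\sigma(E)}p_0]$, and hence $3[\chi_Ep_0]=0$. Now let $w$ be obtained from any sequence on $\{1,2\}$ by inserting $33$ after each letter, and let $E=\{z\in Z_w:z_0\neq3\}$. The only bounded solution of $2f\circ\sigma-f=3\chi_E$ is $f=3\sum_{k\geq1}2^{-k}\chi_{\sigma^k(E)}$, which takes the value $3/7\notin\Z[1/2]$ on $E$. Since $\iota_0$ is injective, $3[\chi_Ep_0]\neq0$.
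\end{remark}

\end{document}
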